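\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[all]{xy}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}

\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\br}{{\bf r}}
\newcommand{\mo}{\mathfrak o}
\newcommand{\mm}{\mathfrak m}
\newcommand{\mq}{\mathfrak q}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{Soc}}
\newcommand{\val}{\operatorname{val}}

\begin{document}

\title{Generators for the Ext algebra of a Brauer graph algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16G20, 16S37, 16E05, 16E30}
\keywords{Brauer graph algebra, Ext algebra, finite generation, Koszul, $\cK_2$ algebra.}

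\begin{abstract}
We give a short proof of the theorem of Green, Schroll, Snashall and Taillefer which determines when the Ext algebra of a Brauer graph algebra is generated in degrees 0, 1 and 2. The proof applies to every field and every quantizing function. We deduce their descriptions of the Koszul and the $\cK_2$ Brauer graph algebras.
\end{abstract}

\maketitle

\section*{Introduction}

Green, Schroll, Snashall and Taillefer proved in \cite{GSST} that the Ext algebra of a Brauer graph algebra is generated in degrees 0, 1 and 2 if the Brauer graph has no truncated edges. They showed further that generation in these degrees fails precisely when truncated and nontruncated edges both occur. In this paper we give a short proof of both statements, with no restriction on the field or on the scalars in the relations.

Let $K$ be a field and let $A$ be a finite dimensional $K$-algebra with Jacobson radical $\br$. The Ext algebra of $A$ is $E(A)=\bigoplus_{n\geqslant0}E^n$, where $E^n=\Ext^n_A(A/\br,A/\br)$. It is generated in degrees 0 and 1 when $A$ is Koszul. For the $d$-Koszul algebras of Berger \cite{Ber}, degrees 0, 1 and 2 suffice by \cite{GMMVZ}, and Cassidy and Shelton \cite{CS} took this last property as the definition of a $\cK_2$ algebra in the graded setting.

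Antipov and Generalov \cite{AG} showed that $E(A)$ is finitely generated for a symmetric Brauer graph algebra $A$, and Dudas \cite{D} found a presentation for the Brauer tree algebra of a line. The argument of \cite{GSST} first passes to a covering, in order to remove loops, multiple edges and multiplicities. It then describes the string modules, writes out the minimal projective resolutions of the simple modules, and lifts cocycles along them case by case. The quantizing function is taken to be 1; other quantizing functions are treated by twisting, when $A$ is length graded and $K$ contains suitable roots.

We replace these steps by the study of one module, the direct sum $U$ of the right ideals generated by the arrows. This module is its own syzygy, and it maps onto $\br$ with kernel $A/\br$. When there are no truncated edges, that kernel lies in the radical of $U$. From these three facts we obtain, in Theorem~\ref{thm:fg}, elements $x\in E^1$ and $\chi\in E^2$ such that
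\[
E^{n+1}=E^1x^n+E^{n-1}\chi\qquad\text{for all }n\geqslant1.
\]
The summands of $U$ also account for the case of truncated edges, and the full characterization is Theorem~\ref{thm:main}.

Several of the ingredients have a history. The syzygies of the summands of $U$ are given by Green's walk around the Brauer tree \cite{G}, which Roggenkamp extended to graphs \cite{R}. The formula above was suggested by change of rings: Gnedin \cite{Gn} realizes anticommutative Brauer graph algebras as quotients of ribbon graph orders by a central element, and Cassidy and Shelton \cite{CS} study the $\cK_2$ property for quotients by a regular normal element. Our use of a long exact sequence is similar to that of Conner and Shelton \cite[Section 3]{CoS}. The generator of high degree in Proposition~\ref{prop:high}, and the idea of detecting it in the stable category, come from \cite{GSST}; we remove the need for coverings and string modules from that argument. No result of these papers is assumed in the proofs of Theorems~\ref{thm:fg} and~\ref{thm:main}.

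After two sections of preliminaries, we treat graphs without truncated edges in Section~\ref{sec:no-trunc} and the remaining graphs in Section~\ref{sec:trunc}. The consequences for graded algebras are in Section~\ref{sec:graded}.

\section{Background and Notation}\label{sec:notation}

Throughout, $K$ is an arbitrary field, modules are finite dimensional right modules, and paths are read from left to right.

A \emph{Brauer graph} $(\Gamma,\mo,\mm)$ consists of a finite connected graph $\Gamma$ with at least one edge, a cyclic ordering $\mo$ of the half-edges at each vertex, and a positive integer $\mm(\alpha)$ for each vertex $\alpha$. Loops and multiple edges are allowed. For a half-edge $h$ at $\alpha$, let $\bar h$ be the other half of its edge, let $\sigma h$ be its successor at $\alpha$, and set
\[
\phi h=\overline{\sigma h},\qquad \ell(h)=\mm(\alpha)\val(\alpha),
\]
where $\val(\alpha)$ is the number of half-edges at $\alpha$. Then $\phi$ is a permutation of the half-edges, and $\ell(\sigma h)=\ell(h)$. We call $h$ \emph{truncated} if $\ell(h)=1$; in this case $\sigma h=h$ and $\phi h=\bar h$. An edge is \emph{truncated} if one of its halves is. A \emph{quantizing function} $\mq$ assigns a nonzero scalar $\mq_h$ to each half of each nontruncated edge. We put $\mq_h=1$ for the other half-edges.

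Let $\cQ$ be the quiver with a vertex $v_h=v_{\bar h}$ for each edge $\{h,\bar h\}$ and an arrow $a_h\colon v_h\to v_{\sigma h}$ for each half-edge $h$. The two arrows which may follow $a_h$ are $a_{\sigma h}$ and $a_{\phi h}$. For $k\geqslant1$ write
\[
p_{h,k}=a_ha_{\sigma h}\cdots a_{\sigma^{k-1}h},\qquad C_h=p_{h,\ell(h)}.
\]
The \emph{Brauer graph algebra} $A$ of $(\Gamma,\mo,\mm,\mq)$ is the quotient of $K\cQ$ by the relations
\begin{equation}\label{eq:rel}
a_ha_{\phi h}\qquad\text{and}\qquad z_h=\mq_hC_h-\mq_{\bar h}C_{\bar h},
\end{equation}
for all half-edges $h$. We write $P_h=v_hA$, and $S_h$ for its simple top.

\begin{remark}\label{rem:presentation}
In \cite{GSST} the loops $a_h$ with $h$ truncated are omitted. The relations \eqref{eq:rel} which do not involve them are said to be of type three and type one respectively, and there is a relation $C_{\bar h}a_{\bar h}$ of type two for each truncated $h$. A single edge with both halves truncated is treated separately, and gives $K[X]/(X^2)$, as does \eqref{eq:rel}.

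The definitions also agree in all other cases. If $h$ is truncated, then $z_h$ eliminates $a_h=C_{\bar h}$. The two quadratic relations containing $a_h$ become $C_{\bar h}a_{\bar h}$ and $C_ga_g$, where $g=\sigma^{-1}\bar h$. The first is of type two. So is the second if $\bar g$ is truncated; otherwise it follows from $z_g$ and $a_{\sigma^{-1}\bar g}\,a_g$.
\end{remark}

The following facts are standard (see \cite[Section 4.18]{B}). We include a proof since $\mq$ is arbitrary.

\begin{lemma}\label{lem:basis}
The module $P_h$ has a basis consisting of $v_h$, $C_h$, and the paths $p_{g,k}$ with $g\in\{h,\bar h\}$ and $1\leqslant k<\ell(g)$. In particular $\dim P_h=\ell(h)+\ell(\bar h)$. Moreover, $\soc P_h=KC_h\cong S_h$ and $A$ is selfinjective.
\end{lemma}

\begin{proof}
The quotient of $K\cQ$ by the paths $a_ha_{\phi h}$ has as a basis the vertices and all the $p_{h,k}$. In this quotient, $z_ha_h=\mq_hp_{h,\ell(h)+1}$, and any product of $z_h$ with an arrow is a multiple of some $p_{g,\ell(g)+1}$. Hence the ideal generated by the $z_h$ is spanned by the $z_h$ and the $p_{h,k}$ with $k>\ell(h)$. This gives the basis.

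Right multiplication by an arrow sends the basis elements which it does not kill to nonzero multiples of distinct basis elements, and only $C_h$ is killed by every arrow. So $\soc P_h=KC_h\cong S_h$. Thus $A$ and the injective module $\Hom_K(A,K)$ have isomorphic socles and equal dimensions, and so are isomorphic.
\end{proof}

We write Yoneda products in the order of composition, regarding homomorphisms as classes of degree 0. For a module $X$ we set $H^n(X)=\Ext^n_A(X,A/\br)$, so that $E^n=H^n(A/\br)$. Let $0\to X\xrightarrow{f}Y\to Z\to0$ be an exact sequence with class $\xi\in\Ext^1_A(Z,X)$. We use three elementary facts (see \cite[Chapter III]{M}).
\begin{enumerate}[\bf (Y1)]
\item The sequence $H^{n-1}(X)\xrightarrow{\,\cdot\xi\,}H^n(Z)\to H^n(Y)\xrightarrow{\,\cdot f\,}H^n(X)$ is exact.
\item If $Y$ is projective, then $H^{n+1}(Z)=H^n(X)\xi$ for all $n\geqslant0$.
\item A morphism to an exact sequence with class $\xi'$, with outer components $u\colon X\to X'$ and $w\colon Z\to Z'$, gives $u\xi=\xi'w$.
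\end{enumerate}

\section{The modules generated by the arrows}\label{sec:modules}

In this section $\Gamma$ is any Brauer graph. For each half-edge $h$, let $U_h=a_hA\subseteq\rad P_h$. By Lemma~\ref{lem:basis}, this module has basis $p_{h,1},\dots,p_{h,\ell(h)}$. So $U_h$ is simple if and only if $h$ is truncated, and then $U_h\cong S_h$.

\begin{lemma}\label{lem:U}
Let $h$ be a half-edge.
\begin{enumerate}[\bf (1)]
\item Left multiplication by $a_h$ gives an exact sequence
\[0\to U_{\phi h}\to P_{\phi h}\to U_h\to0.\]
In particular, $U_h$ has a simple top and is not projective, and $\Omega U_h\cong U_{\phi h}$.
\item We have $U_h+U_{\bar h}=\rad P_h$ and $U_h\cap U_{\bar h}=KC_h\cong S_h$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map in {\bf(1)} is onto since $a_h=a_hv_{\phi h}$, and it kills $U_{\phi h}$ since $a_ha_{\phi h}=0$. Exactness follows from
\[\dim P_{\phi h}=\ell(\phi h)+\ell(\sigma h)=\dim U_{\phi h}+\dim U_h.\]
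Part {\bf(2)} is read off from the basis in Lemma~\ref{lem:basis}.
\end{proof}

Let $U=\bigoplus_hU_h$ and $P=\bigoplus_hP_h$, the sums being over all half-edges. Since $\phi$ is a permutation, the sequences in Lemma~\ref{lem:U}{\bf(1)} add up to the top row of a commutative diagram with exact rows
\[
\xymatrix{
0\ar[r]&U\ar[r]\ar[d]^{\iota}&P\ar[r]\ar[d]&U\ar[r]\ar[d]^{\pi}&0\\
0\ar[r]&\br\ar[r]&A\ar[r]&A/\br\ar[r]&0.}
\]
Here the first two vertical maps are the inclusion on each summand, and $\pi$ is the induced map of cokernels. Let $\omega\in\Ext^1_A(U,U)$ and $\varepsilon\in\Ext^1_A(A/\br,\br)$ be the classes of the rows. By (Y3),
\begin{equation}\label{eq:commute}
\iota\omega=\varepsilon\pi.
\end{equation}

By Lemma~\ref{lem:U}{\bf(2)}, the map $\iota$ is onto. Its kernel is the direct sum, over the edges $\{h,\bar h\}$, of the simple modules $K(C_h,-C_h)\subseteq U_h\oplus U_{\bar h}$. So we have an exact sequence
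\begin{equation}\label{eq:eta}
0\to A/\br\to U\xrightarrow{\ \iota\ }\br\to0,
\end{equation}
whose class we denote by $\eta\in\Ext^1_A(\br,A/\br)$.

\section{The Ext algebra when no edge is truncated}\label{sec:no-trunc}

We keep the notation of Section~\ref{sec:modules}, and come to the first of our two main results. It contains \cite[Theorem 8.1]{GSST}.

\begin{thm}\label{thm:fg}
Let $(\Gamma,\mo,\mm,\mq)$ be a quantized Brauer graph with no truncated edges, and let $A$ be its Brauer graph algebra. Then there are $x\in E^1$ and $\chi\in E^2$ such that
\[E^{n+1}=E^1x^n+E^{n-1}\chi\qquad\text{for all }n\geqslant1.\]
In particular, $E(A)$ is finitely generated in degrees $0$, $1$ and $2$.
\end{thm}

\begin{proof}
No $U_h$ is simple and each has a simple top, so the semisimple module $\Ker\iota$ lies in $\rad U$. Hence every homomorphism $U\to A/\br$ factors through $\iota$, that is, $H^0(U)=H^0(\br)\iota$. In particular, $\pi=\rho\iota$ for some $\rho\colon\br\to A/\br$.

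Now \eqref{eq:commute} reads $\iota\omega=(\varepsilon\rho)\iota$, so $\iota\omega^n=(\varepsilon\rho)^n\iota$. Applying (Y2) repeatedly to $\omega$, we find
\[
H^n(U)=H^0(U)\,\omega^n=H^0(\br)\,\iota\omega^n=H^0(\br)(\varepsilon\rho)^n\iota.
\]
By (Y1) for the sequence \eqref{eq:eta}, the kernel of $\cdot\iota\colon H^n(\br)\to H^n(U)$ is $E^{n-1}\eta$. Therefore
\[
H^n(\br)=H^0(\br)(\varepsilon\rho)^n+E^{n-1}\eta.
\]
Multiply on the right by $\varepsilon$. Since $H^k(\br)\varepsilon=E^{k+1}$ for all $k\geqslant0$ by (Y2), we obtain
\[
E^{n+1}=E^1(\rho\varepsilon)^n+E^{n-1}(\eta\varepsilon).
\]
So we may take $x=\rho\varepsilon$ and $\chi=\eta\varepsilon$. The last assertion follows by induction on $n$, each $E^n$ being finite dimensional.
\end{proof}

\section{The Ext algebra in the presence of truncated edges}\label{sec:trunc}

In this section we follow the syzygies of the simple module at a truncated edge. If $h$ is a truncated half-edge, then $S_h\cong U_h$, so Lemma~\ref{lem:U}{\bf(1)} gives
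\begin{equation}\label{eq:walk}
\Omega^iS_h\cong U_{\phi^ih}\qquad\text{for all }i\geqslant0.
\end{equation}
As $\phi$ has finite order, there is a least $n\geqslant1$ such that $\phi^nh$ is truncated. We denote it by $n(h)$.

Since $A$ is selfinjective, $\Omega$ is an autoequivalence of the stable module category, and $\Ext^i_A(X,Y)\cong\underline{\Hom}_A(\Omega^iX,Y)$ for $i\geqslant1$. Under these isomorphisms, the product $\theta\xi$ of classes $\theta$ and $\xi$ of positive degrees $j$ and $i$ is, up to sign, the composite $\theta\circ\Omega^j\xi$ (see \cite[Chapter I]{H}). The next result corresponds to \cite[Theorem 9.3]{GSST}.

\begin{prop}\label{prop:high}
Let $h$ be a truncated half-edge, let $n=n(h)$ and let $g=\phi^nh$. Then some element of $\Ext^n_A(S_h,S_g)$ lies outside the subalgebra of $E(A)$ generated in degrees less than $n$.
\end{prop}

\begin{proof}
By \eqref{eq:walk} there is an isomorphism $\Omega^nS_h\to S_g$. Its class is nonzero, as $S_g$ is not projective. Suppose that this class lies in the subalgebra. Then there is a nonzero product $\theta\xi$ with $\xi\in\Ext^i_A(S_h,T)$ and $\theta\in\Ext^{n-i}_A(T,S_g)$, where $T$ is simple and $0<i<n$. The composite $\theta\circ\Omega^{n-i}\xi\colon\Omega^nS_h\to S_g$ is a nonzero map of simple modules, and so is invertible. Thus $\Omega^{n-i}\xi$ has a left inverse in the stable category, and hence so does $\xi$.

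Put $V=U_{\phi^ih}\cong\Omega^iS_h$, and represent $\xi$ by a homomorphism $f\colon V\to T$. We have shown that there is $f'\colon T\to V$ such that $1_V-f'f$ factors through a projective module. But $V$ has a simple top, and $V$ is not simple since $0<i<n(h)$. So $f'(T)\subseteq\rad V\subseteq\Ker f$. It follows that $(f'f)^2=0$ and that $1_V-f'f$ is invertible. Then $V$ is projective, contrary to Lemma~\ref{lem:U}{\bf(1)}.
\end{proof}

We can now prove the characterization given in \cite[Theorem 9.4]{GSST}, for an arbitrary quantizing function.

\begin{thm}\label{thm:main}
Let $(\Gamma,\mo,\mm,\mq)$ be a quantized Brauer graph, and let $A$ be its Brauer graph algebra over any field. Then $E(A)$ is finitely generated in degrees $0$, $1$ and $2$ if and only if either no edge or every edge of $\Gamma$ is truncated.
\end{thm}

\begin{proof}
The case where no edge is truncated is Theorem~\ref{thm:fg}.

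Suppose that every edge is truncated, so that each simple module is $S_h$ for some truncated $h$. Then $g=\phi^2h=\overline{\sigma\bar h}$ is truncated. Indeed, if $\bar h$ is truncated then $g=h$; otherwise $\sigma\bar h$ is a nontruncated half of a truncated edge, and $g$ is the other half. So $\Omega^2S_h\cong S_g$ by \eqref{eq:walk}. Two applications of (Y2) give $H^{n+2}(S_h)=H^n(S_g)\zeta$ for all $n\geqslant0$, for some $\zeta\in\Ext^2_A(S_h,S_g)$. Hence $E^{n+2}=E^nE^2$, and $E(A)$ is generated in degrees 0, 1 and 2.

Finally, suppose that both kinds of edge occur. As $\Gamma$ is connected, both kinds meet at some vertex. Going round this vertex, we find a half-edge $g$ such that the edge of $g$ is truncated and the edge of $\sigma g$ is not. Since $\sigma g\neq g$, the half-edge $g$ is not truncated, so $h=\bar g$ is truncated. Neither $\phi h=g$ nor $\phi^2h=\overline{\sigma g}$ is truncated. Thus $n(h)\geqslant3$, and Proposition~\ref{prop:high} shows that $E(A)$ is not generated in degrees 0, 1 and 2.
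\end{proof}

\section{Consequences for length graded algebras}\label{sec:graded}

We end by recovering \cite[Corollary 9.5 and Theorem 2.4]{GSST}. In this section, path length refers to the presentation in Remark~\ref{rem:presentation}, from which the redundant loops have been removed. The first corollary is immediate from Theorem~\ref{thm:main} and the definition of a $\cK_2$ algebra.

\begin{cor}
A length graded Brauer graph algebra is $\cK_2$ if and only if either no edge or every edge of its Brauer graph is truncated.
\end{cor}

Let $d\geqslant2$. A quotient of a path algebra is \emph{$d$-homogeneous} (\emph{quadratic} if $d=2$) if its ideal of relations is generated by homogeneous elements of length $d$. It is \emph{$d$-Koszul} (\emph{Koszul} if $d=2$) if it is $d$-homogeneous and, for all $k\geqslant0$, the terms numbered $2k$ and $2k+1$ in a minimal graded projective resolution of its degree zero part are generated in degrees $kd$ and $kd+1$ respectively. By \cite[Theorem 4.1]{GMMVZ}, a $d$-homogeneous algebra is $d$-Koszul if and only if its Ext algebra is generated in degrees 0, 1 and 2.

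\begin{cor}
Let $A$ be the Brauer graph algebra of $(\Gamma,\mo,\mm,\mq)$.
\begin{enumerate}[\bf (1)]
\item The algebra $A$ is Koszul if and only if it is quadratic and $\Gamma$ either has no truncated edges or is a single edge with both halves truncated.
\item For $d\geqslant3$, the algebra $A$ is $d$-Koszul if and only if it is $d$-homogeneous.
\end{enumerate}
\end{cor}

\begin{proof}
A single edge with both halves truncated gives the Koszul algebra $K[X]/(X^2)$, so we exclude this case. We may assume that $A$ is $d$-homogeneous for some $d\geqslant2$. By Theorem~\ref{thm:main} and the result just quoted, $A$ is $d$-Koszul if and only if no edge or every edge is truncated.

If some edge is not truncated, then there is a relation of type three, so $d=2$. If every edge is truncated, then all the relations are of type two and have length at least 3, so $d\geqslant3$. Both statements follow.
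\end{proof}

\end{document}
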